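\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cN}{{\cal N}}
\newcommand{\cS}{{\cal S}}

\begin{document}

\begin{center}
THE 5/2 BURST LAW IN BREAKING LATTICES OF FIBRE BUNDLES
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The bursts of slowly loaded fuse networks and elastic lattices are computed, with the exact redistribution of the load, in the limit where each bond consists of a large number $n$ of parallel fibres. The exponents predicted by effective medium theory are proved, and the scaling function and its amplitude are obtained. Bursts of size $\sqrt n$ and beyond depart from that theory: their number first ceases to be self-averaging, and then falls short of the prediction by a factor equal to the number of rows.
\end{abstract}

\section{INTRODUCTION}

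A disordered lattice under slowly increasing load breaks through bursts whose sizes spread over many scales. As the review by Petri \cite{petri} makes clear, the scaling of these bursts is understood very unevenly. For the fibre bundle it follows from an exact calculation. For fuse networks and elastic lattices it rests on the effective medium approximation and on simulations. To our knowledge it has not been proved for any lattice in which the load is redistributed by Kirchhoff's laws or by elasticity. The obstacle is that a rupture in a lattice relieves some bonds while it overloads others, so that the order of the ruptures is not that of the thresholds.

Here the scaling is proved for lattices whose bonds are bundles of $n$ fibres, with $n\to\infty$ on an arbitrary fixed lattice size. The usual models correspond to $n=1$, which is not treated. The obstacle survives the limit, since a rupture shifts the strains by amounts of both signs and of order $1/n$, which is also the spacing of the thresholds. After recalling earlier work (Sec.~2), we define the model and state the results (Sec.~3). We then study the redistribution of the load (Sec.~4), count the bursts (Sec.~5), treat the branching ratio and strain driving (Sec.~6), and indicate what remains open (Sec.~7).

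\section{SOME KNOWN FACTS}

The strength of a large bundle with equal load sharing was shown to be Gaussian by Daniels \cite{daniels}, and chains of such bundles were analysed by Smith and Phoenix \cite{smith}. Hemmer and Hansen \cite{hh92} calculated the bursts of a single bundle. At a load $\sigma$ close to the critical one,
\begin{equation}\label{known}
P(s,\sigma)=s^{-\tau}f(s/s_0),\qquad s_0\sim(\sigma_c-\sigma)^{-\kappa},\qquad \langle s\rangle\sim(\sigma_c-\sigma)^{-\gamma},
\end{equation}
with $\tau=3/2$, $\kappa=1$, $\gamma=1/2$, and the distribution cumulated over the loads has the exponent $\alpha=5/2$. The bursts can be viewed as excursions of a random walk \cite{sornette}, and the crossover from $5/2$ to $3/2$ near failure was described in \cite{phh}.

For the fuse network Hansen and Hemmer \cite{hh94} measured $\alpha\simeq2.7$. Zapperi et al.\ \cite{zapperi} obtained (\ref{known}) by replacing the network with an effective medium. Larger simulations later gave $2.75$ and $3.05$, depending on the lattice, and their authors pointed to the dipolar form of the redistribution as the difficulty for a theory \cite{zns}. Shekhawat et al.\ \cite{szs} argued that $5/2$ holds in a window of sizes and disorder. Simulations of the Born model indicate that the branching ratio $\rho=1-1/\langle s\rangle$ comes closer to $1$ under stress than under strain driving \cite{petri}.

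Besides the random walk picture, we borrow one idea from queueing theory: controlling the non-critical directions of a nearly critical system by the drift of a quadratic form \cite{es}, a phenomenon known there as state space collapse \cite{bramson}.

\section{LATTICES OF BUNDLES}

The sites are arranged in layers $0,\dots,M$. Every bond is either \emph{longitudinal}, joining consecutive layers, or \emph{transverse}, lying in an inner layer. The bonds between layers $r-1$ and $r$ form \emph{row} $r$. Sites have displacements $\vec u_i\in\mathbb R^D$. Layer $0$ is clamped, and layer $M$ is a rigid plate displaced by $V\vec\nu$, with $\vec\nu$ fixed. Bond $e$ has a symmetric positive definite matrix $A_e$ and the strain $y_e=A_e^{1/2}(\vec u_i-\vec u_{i'})$, where $i$ is the upper end if $e$ is longitudinal. Put $a_e=A_e^{1/2}\vec\nu$ on longitudinal bonds and $a_e=0$ on transverse ones. We assume that:
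\begin{itemize}
\item[(a)] every row has $W\ge2$ bonds, all with $|a_e|=1$;
\item[(b)] at each inner site, the sums of $A_e\vec\nu$ over the bonds going up and over those going down are equal;
\item[(c)] each inner layer is connected by its transverse bonds.
\end{itemize}
With $D=1$ and $A_e=1$ this covers the fuse network on the hypercubic lattice of any dimension, loaded along an axis, and on the laterally periodic triangular lattice. It also covers the Born model on the same lattices, pulled normally to the plates. There $A_e=(\mu_1-\mu_2)\vec r_e\vec r_e^{\,T}+\mu_2\mathbf 1$, with $\vec r_e$ the direction of the bond and any ratio $\mu_2/\mu_1>0$.

Each bond consists of $n$ fibres of energy $|y_e|^2/2n$, so a row has $N=nW$ fibres. A fibre breaks when $|y_e|$ reaches its threshold. The thresholds are independent, with distribution function $F$. We assume that $Q=F^{-1}$ is $C^2$ on $[0,1]$, with $Q(0)\ge0$ and $Q'>0$, and that the load curve
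\[
\phi(d)=(1-d)Q(d)
\]
has $\phi'>0$ to the left and $\phi'<0$ to the right of some $d_c\in(0,1)$, with $b=-\phi''(d_c)>0$. Write $\sigma_c=\phi(d_c)$ and $x_c=Q(d_c)=(1-d_c)Q'(d_c)$. Thresholds uniform on $[0,1]$ give $d_c=x_c=1/2$ and $b=2$.

Let $d_e$ be the fraction of broken fibres in $e$, let $g_e=1-d_e$, and let $t_e$ be the smallest surviving threshold. At load $\sigma$ the strain minimises $\frac12\sum g_e|y_e|^2-W\sigma V$, and so has the form $\sigma v$. The dynamics is the standard one: step $j$ removes the fibre that realises
\[
\sigma_j=\min_e t_e/|v_e| ,
\]
and $v$ is then recomputed. The \emph{applied load} is $\max_{i\le j}\sigma_i$. Step $j$ is a \emph{record} if $\sigma_j$ exceeds all earlier values. A \emph{burst} consists of a record and the following steps before the next record. The strength is $\sigma_f=\max_j\sigma_j$.

All limits are for $n\to\infty$. The symbols $O_P,o_P$ denote orders in probability, and ``w.h.p.'' means with probability tending to one. Let $X_r$ be $x_c$ times the fraction of the fibres of row $r$ with threshold above $x_c$, and let $\Delta_r=X_r-\min_{r'}X_{r'}$.

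\begin{theorem}
Let $s\to\infty$ with $s/n^{2/3}\to0$, and fix $\chi\ge0$. The number of bursts of size at least $s$ that occur at loads below $\sigma_f-\chi/s$ is
\begin{equation}\label{main}
(1+o_P(1))\;C_0N\sum_{r=1}^M\int_s^\infty u^{-5/2}\exp\Big[-\frac{b}{x_c^2}\Big(\Delta_r+\frac\chi s\Big)u\Big]du,
\qquad C_0=\frac{x_c}{b\sqrt{2\pi}} .
\end{equation}
Moreover $\sigma_f=\min_rX_r+o_P(n^{-1/2})$.
\end{theorem}

The variables $\sqrt N(X_r-\sigma_c)$ tend to independent centred Gaussians of variance $x_c^2d_c(1-d_c)$. The strength therefore depends on $W$ and $M$ as in a chain of bundles. One of the $\Delta_r$ vanishes and the others are of order $n^{-1/2}$, so for $\chi=0$ the number $B(s)$ in (\ref{main}) satisfies
\begin{equation}\label{two}
B(s)\simeq\begin{cases}\frac23C_0MN\,s^{-3/2},&1\ll s\ll n^{1/2},\\[2pt] \frac23C_0N\,s^{-3/2},&n^{1/2}\ll s\ll n^{2/3}.\end{cases}
\end{equation}
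Both lines give $\alpha=5/2$. The first has the amplitude found in \cite{hh92} for a single bundle of $MN$ fibres. In this range (\ref{main}) is the integral, over sizes and loads, of the density
\[
\frac{MN}{x_c\sqrt{2\pi}}\;s^{-3/2}e^{-s/s_0},\qquad s_0=\frac{x_c^2}{b(\sigma_f-\sigma)},
\]
so that $\tau=3/2$ and $\kappa=1$. The second line is smaller by the factor $M$, which a homogeneous effective medium misses. For $M\ge2$ and $s$ of order $\sqrt n$, the number of bursts diverges while its relative fluctuations from sample to sample do not vanish.

Let $d_\sigma$ denote the inverse of $\phi$ on $[0,d_c]$. Under strain driving the same fibres break in the same order, but bursts are delimited by the records of the plate displacement.

\begin{theorem}
(i) There are constants $0<c<C$ such that, for any fixed $Q(0)<\sigma_1<\sigma_2<\sigma_c$, the mean size of the bursts with load in $(\sigma_1,\sigma_2]$ lies w.h.p.\ between $c$ and $C$ times $(d_{\sigma_2}-d_{\sigma_1})/(\sigma_2-\sigma_1)$.

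(ii) Under strain driving and for $s\le n^{2/3}$, the number of bursts of size at least $s$ completed before the load $\sigma_f$ is reached is $O_P(n/s^2)$.
\end{theorem}

Since $d_c-d_\sigma\simeq\sqrt{2(\sigma_c-\sigma)/b}$, part (i) says that $\gamma=1/2$ and that $1-\rho$ is of order $(\sigma_c-\sigma)^{1/2}$. By part (ii), the $5/2$ tail is absent from the approach to the peak load under strain driving.

\section{REDISTRIBUTION OF THE LOAD}

Below, $c$ and $C$ are positive constants independent of $n$. Let $\cS$ be the space of strain fields generated by admissible displacements. Summation by parts, using (a) and (b), gives $WV=a\cdot y$. Hence $v=Ga$, where $G=G(g)$ is the symmetric positive semidefinite operator defined by $G\psi\in\cS$ and $gG\psi-\psi\perp\cS$. While the $g_e$ stay away from zero, $G$ is smooth in $g$, and $\partial G/\partial g_e=-G\Pi_eG$, with $\Pi_e$ the restriction to bond $e$.

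The restriction $a^r$ of $a$ to row $r$ belongs to $\cS$, being produced by a translation of everything above that row. Testing the equilibrium against it gives $\sum_{e\in r}g_ea_e\cdot v_e=W$. Thus at every step and for every row
\begin{equation}\label{cut}
N\sigma_j\le K_r:=n\sum_{e\in r}g_et_e .
\end{equation}
We call $K_r$ the \emph{capacity} of the row. If step $j$ takes place in row $r$, its \emph{slack} is $q_j=K_r-N\sigma_j\ge0$. For transverse steps we put $q_j=0$. With equal load sharing inside the row the slack would vanish. In a lattice it does not, and the main task is to bound its sum.

Write $t_e=Q(U_e)$. When a rupture leaves $k$ fibres in $e$, the quantity $1-U_e$ is multiplied by $e^{-\xi/k}$, where $\xi$ is a unit exponential variable independent of the past. We may draw the variables for row $r$, in order of use, from a list $\xi_{r,0},\xi_{r,1},\dots$, the lists being independent. All the $\xi$ used are $O_P(\log n)$. By the Kolmogorov--Smirnov bound, $\zeta=\max_e|U_e-d_e|$ is $O_P(n^{-1/2})$ uniformly in time, and so
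\begin{equation}\label{static}
K_r/N=W^{-1}\sum_{e\in r}\phi(d_e)+O_P(n^{-1/2}).
\end{equation}
Let $T$ be the first step at which the mean damage of some row is at least $d_c+n^{-1/8}$.

\begin{lemma}\label{L1}
Uniformly in $j\le T$, the differences of damage within each row and the damage of the transverse bonds are $O_P(n^{-1/2})$. Moreover $\Gamma:=\sum_{j<T}q_j=O_P(n)$.
\end{lemma}

\begin{proof}
For a vector $x$ indexed by the longitudinal bonds, let $\bar x$ be its row averages and $x^\perp=x-\bar x$. Let $\bar g$ be $g$ with the longitudinal entries averaged in this way, and $\bar G=G(\bar g)$. Then $\bar Ga^r=a^r/\bar g_r$. The symmetric matrix $P_{e'e}=a_{e'}\cdot\bar G_{e'e}a_e$ therefore has the indicators of the rows as eigenvectors, and preserves the vectors with $\bar x=0$. For such vectors
\begin{equation}\label{gap}
x\cdot Px\le(1-\theta)\sum_ex_e^2/\bar g_e ,
\end{equation}
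with $\theta>0$ uniform while the $g_e$ are bounded below. Indeed
\[
\psi\cdot\bar G\psi=\max_{y\in\cS}(2\psi\cdot y-y\cdot\bar gy)\le\psi\cdot\bar g^{-1}\psi ,
\]
with equality only if $\psi/\bar g\in\cS$. For $\psi_e=x_ea_e$, equality requires a displacement without transverse strain. By (c) this is constant on each layer, so $x$ is constant on each row and hence zero. Compactness gives (\ref{gap}).

Let $J\ge\sigma_j$ be the minimum of $t_e/|v_e|$ over the longitudinal bonds. On those bonds define
\[
z_e=t_e-J|v_e|\ge0,\qquad w=nz^\perp/\bar g,\qquad h=|d^\perp|,\qquad
H=\frac{Q'(\bar d)}{\bar g}-J\,\bar g^{-1}P\bar g^{-1},
\]
where $H$ is restricted to the vectors with $\bar x=0$. Fix $R,R'\ge1$. Let $T'$ be the first step at which $j=T$, or $\zeta>R/\sqrt n$, or $|w|>R'\sqrt n$, or $h>n^{-1/4}$, or a transverse bond has damage above $1/2$. The constants below do not depend on $R,R'$ once $n$ is large.

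\emph{Static estimates.} For $j<T'$, expansion around $\bar g$ gives $v=a/\bar g+O(h)$ and, on the longitudinal bonds,
\[
|v|=1/\bar g+P(d^\perp/\bar g)+O(h^2),\qquad t=Q(\bar d)+Q'(\bar d)d^\perp+O(h^2+\zeta).
\]
Hence $w/n=Hd^\perp+O(h^2+\zeta)$. From $z\ge0$ we have $J/\bar g\le Q(\bar d)+o(1)$. From $\phi'(\bar d)\ge-o(1)$ we have $Q(\bar d)\le\bar gQ'(\bar d)+o(1)$. Together with (\ref{gap}) these give $c\le H\le C$, even at the critical damage. This also holds at $T'$, because every row has a bond whose threshold was not changed by the last step. It follows that
\begin{equation}\label{h}
h\le C(|w|/n+\zeta)\le C(R+R')/\sqrt n .
\end{equation}
A transverse bond has strain $O(h)$, so it loses a fibre only if $U_e\le Ch$, that is, only if $d_e\le Ch+\zeta$. Damages change by $1/n$ per step, so the last two conditions defining $T'$ are never met.

\emph{One step.} Put $\omega=h+\zeta+1/n$, and let a fibre break in a bond $e$ of row $r$. Denoting increments by $\delta$, we have
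\[
n\,\delta t_e=\xi Q'(\bar d_e)+O((1+\xi)^2\omega),\qquad n\,\delta|v_{e'}|=P_{e'e}/\bar g_e+O(\omega).
\]
Both $\delta J$ and $\delta H$ are $O((1+\xi)/n)$. Since $|v|^\perp=O(h)$, the change of $J$ affects $w$ only through the error term, and
\[
\delta w=H\mathbf 1_e^\perp+(\xi-1)\frac{Q'(\bar d_e)}{\bar g_e}\mathbf 1_e^\perp+O\big((1+\xi)^2\omega+|w|/n\big).
\]
For a transverse step only the error term is present, because $|v_e|=O(h)$. Let $\Phi=\frac12w\cdot H^{-1}w$. By (\ref{h}), its expected increment given the past is at most $w_e+C(R^2+\Phi/n)$, the term $w_e$ being absent for a transverse step.

In a longitudinal step $\sigma_j=J$ and $z_e=0$, so $w_e\le-n\bar z_r$. Furthermore, for every row,
\begin{equation}\label{slack}
K_r-NJ=n\sum_{e'\in r}g_{e'}z_{e'}+nJ\sum_{e'\in r}g_{e'}\big(|v_{e'}|-a_{e'}\cdot v_{e'}\big),
\end{equation}
and the last term lies between $0$ and $Cnh^2$. Thus $q_j\le-Ww_e+Cnh^2$, and for all $j<T'$
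\begin{equation}\label{drift}
E[\Phi_{j+1}-\Phi_j\mid\text{past}]\le-q_j/W+C(R^2+\Phi_j/n).
\end{equation}
There are at most $Cn$ steps. Therefore $(1+C/n)^{-j}(\Phi_j+nR^2)+c\sum_{i<j}q_i$, stopped at $T'$, is a nonnegative supermartingale, and $\Phi_0=O_P(1)$. By the maximal inequality, $|w|$ exceeds $R'\sqrt n$ by time $T'$ with probability at most $CR^2/R'^2+o(1)$, and $\sum_{j<T'}q_j=O_P(n)$. Taking first $R$ and then $R'$ large makes $T'=T$ with probability as close to one as desired.
\end{proof}

We now follow one row, indexing its history by the number $m$ of its broken fibres. Let $K(m)$ be its capacity. Let $L(m)$ be $N$ times the applied load, and $q(m)$ the slack, at the step that breaks its next fibre. A rupture that leaves $k$ fibres in $e$ changes the capacity by $k\,\delta t_e-t_e$. By Lemma~\ref{L1}, w.h.p.\ and for all steps before $T$,
\begin{equation}\label{walk}
K(m+1)-K(m)=\phi'(m/N)+Y(m+1)-Y(m)+\epsilon_m,\qquad|\epsilon_m|\le n^{-2/5},
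\end{equation}
where
\[
Y(m)=\sum_{i<m}(\xi_{r,i}-1)(1-i/N)\,Q'(i/N).
\]
The walk $Y$ depends only on the list of the row. Its increments are independent and centred, with variance tending to $x_c^2$ as $i/N\to d_c$.

Let $m_r$ be the index of the row at time $T$, and $m_c=\lfloor Nd_c\rfloor$. For $m\ge m_r$ we continue the sequences artificially up to $m/N=d_c+n^{-1/8}$, using (\ref{walk}) with $\epsilon_m=0$, and setting $q(m)=0$ and $L(m)=\max(L(m-1),K(m))$. The sequence $L$ is nondecreasing, and
\begin{equation}\label{sk}
L(m)\ge K(m)-q(m),\qquad L(m)>L(m-1)\ \Longrightarrow\ L(m)\le K(m),
\end{equation}
with $L(-1)=-\infty$. The implication is (\ref{cut}), applied at the record that raised the load. In particular, for $1\le p\le m$,
\begin{equation}\label{sand}
\min_{m-p<i\le m}K(i)-\Gamma/p\;\le\;L(m)\;\le\;\max_{i\le m}K(i).
\end{equation}
Kolmogorov's inequality on dyadic scales shows that, for given $m_0$, $p$ and $x$, with probability at least $1-C/(x^2p)$,
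\begin{equation}\label{kol}
|Y(m)-Y(m_0)|\le x\max(p,|m-m_0|)\quad\text{for all }m.
\end{equation}
Take $m_0=m_c$, $x=n^{-1/3}$, and $p$ a large multiple of $n^{2/3}$. Then, uniformly in $m$,
\begin{equation}\label{par}
K(m)=K(m_c)+N[\phi(m/N)-\sigma_c]+O_P\big(n^{1/3}+n^{-1/3}|m-m_c|\big).
\end{equation}
For $s$ as in Theorem~1 put
\[
\ell=\frac N{b\sqrt s},\qquad \lambda(m)=\frac{m_c-m}\ell,\qquad\cN=Ns^{-3/2}.
\]
Then $\ell\gg n^{2/3}\gg s$ and $\cN\to\infty$. For bounded $\lambda(m)$ we have $\sqrt s\,\phi'(m/N)=\lambda(m)+o(1)$. Integer parts will be omitted.

\begin{lemma}\label{L2}
(i) Both $\max_mK(m)$ and $L(m_c)$ equal $K(m_c)+O_P(n^{1/3})$.

(ii) For fixed $\lambda>0$, $L(m_c-\lambda\ell)=K(m_c)-N\lambda^2/(2bs)+o_P(n/s)$, and w.h.p.\ $K(m)<L(m_c)$ for all $m\ge m_c+\lambda\ell$.

(iii) W.h.p.\ there is no record from $T$ on. Moreover $N\sigma_f=\min_rK_r(m_c)+O_P(n^{1/3})$ and $K_r(m_c)/N=X_r+o_P(n^{-1/2})$.
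\end{lemma}

\begin{proof}
Parts (i) and (ii) follow by inserting (\ref{par}) in (\ref{sand}) with $p=n^{2/3}$. One uses $\phi(d)\le\sigma_c-c(d-d_c)^2$, and the fact that $n^{1/3}$ and $n^{-1/3}\ell$ are $o(n/s)$.

For (iii), let $\sigma^*$ be the largest load before $T$. By (\ref{cut}) and (i), $N\sigma^*\le K_r(m_c)+O_P(n^{1/3})$ for every row. The row that determines $T$ has really passed $m_c$, so for it the reverse inequality holds too. By (\ref{static}), $\sigma^*=\sigma_c+O_P(n^{-1/2})$. From $T$ on, w.h.p.\ all the bonds of that row have damage above $d_c+n^{-1/8}/2$. Its capacity then stays below $N(\sigma_c-cn^{-1/4})$, which excludes further records. So $\sigma_f=\sigma^*$.

At the load $\sigma_f$, (\ref{cut}) and (\ref{static}) force every row to have damage $d_c+O_P(n^{-1/4})$. Hence w.h.p.\ every row really passes $m=m_c-n^{4/5}$. At that index, by asymptotic equicontinuity of the empirical process \cite{bill}, $U_e-d_e$ equals the fraction of the thresholds of $e$ above $x_c$, minus $1-d_c$, up to $o_P(n^{-1/2})$. Expanding $\sum_{e\in r}(1-d_e)Q(U_e)$ and using Lemma~\ref{L1} gives
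\[
K(m)/N=\phi(m/N)+X_r-\sigma_c+o_P(n^{-1/2}).
\]
The error in (\ref{par}) at this $m$ is $O_P(n^{7/15})$, and the last claim follows.
\end{proof}

The bound on $\Gamma$ must be improved near the peak.

\begin{lemma}\label{L3}
If $\varepsilon_n\to0$, the total slack of the steps $j<T$ with applied load at least $\sigma_c-\varepsilon_n$ is $o_P(n)$.
\end{lemma}

\begin{proof}
Fix a small $\varepsilon>0$, and let $T_1$ be the first step with $\sigma_j>\sigma_c-\varepsilon^2$. It is a record. By (\ref{cut}) and (\ref{static}), w.h.p.\ all rows then have damage within $C\varepsilon$ of $d_c$, so that $T-T_1\le C\varepsilon n$.

Let $m$ be the index of a row at $T_1$, and apply (\ref{sand}) to $L(m-1)\le N\sigma_{T_1}$ with $p=\sqrt{n/\varepsilon}$. By Donsker's theorem, $Y$ varies by $o_P(\sqrt n)$ over all intervals of this length. Hence
\[
K(m)-N\sigma_{T_1}\le\Gamma/p+C\varepsilon p+o_P(\sqrt n).
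\]
Since (\ref{slack}) gives $|w|\le C\sum_r(K_r-N\sigma_j)$, w.h.p.\ $\Phi_{T_1}\le C(1+\Gamma/n)^2\varepsilon n$. Now sum (\ref{drift}) from $T_1$ to $\min(T',T_1+C\varepsilon n)$. The conditional expectation of the slack in this interval is at most $W\Phi_{T_1}+C(R^2+R'^2)\varepsilon n$. The total is thus $O_P(\varepsilon n)$, with a bound independent of $\varepsilon$. Let $\varepsilon\to0$.
\end{proof}

\section{COUNTING THE BURSTS}

A \emph{run} of a row is a maximal interval of indices on which $L$ is constant. Before $T$, the runs are exactly the intersections of the bursts with the row. Define
\[
\Psi(u,\lambda)=C_0\int_u^\infty x^{-5/2}e^{-\lambda^2x/2x_c^2}\,dx .
\]

\begin{lemma}\label{L4}
Fix $u>0$. Uniformly in $\lambda_0\ge0$, the number of runs of a row that have length at least $us$ and start at $\lambda(m)\ge\lambda_0$ is $\cN[\Psi(u,\lambda_0)+o_P(1)]$. Those starting at $\lambda(m)<0$ number $o_P(\cN)$.
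\end{lemma}

\begin{proof}
Put $p=us$. We consider three ranges of starting points.

\emph{Far from the peak.} Let a run of length at least $p$ start at $m$ with $\lambda(m)\ge\Lambda\ge1$, and put $x=(m_c-m)/N\ge\Lambda/(b\sqrt s)$. By (\ref{sk}), $q(m+k)\ge K(m+k)-K(m)$ for $k<p$. On these indices the drift in (\ref{walk}) is at least $cx\gg n^{-2/5}$. So either $Y$ varies there by more than $c'xp$, or the run has slack at least $c'xp^2\ge c''\Lambda s^{3/2}$, for suitable $c',c''>0$.

There are at most $C\Gamma/(\Lambda s^{3/2})$ runs of the second kind. For the first kind, cut the indices into blocks of length $p$, counting backwards from $m_c$. At most one such run starts in each block. In the $k$-th block $x$ is of order $kp/N$, and by Kolmogorov's inequality the required variation has probability at most $CN^2/(k^2p^3)$. The sum over $k\ge\Lambda\ell/p$ is at most $C\cN/\Lambda$. This range thus contributes $O_P(\cN/\Lambda)$, uniformly in $\Lambda$.

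\emph{Close to the peak.} At most $2\varepsilon\ell/p+1=O(\varepsilon\cN)$ long runs start at $|\lambda(m)|\le\varepsilon$. By Lemma~\ref{L2}(ii) and (\ref{sk}), w.h.p.\ none starts at $\lambda(m)<-\varepsilon$.

\emph{The critical range.} Let $0<\lambda_0<\Lambda$, and choose $m$ uniformly among the indices with $\lambda_0\le\lambda(m)\le\Lambda$. By (\ref{walk}) and Donsker's theorem,
\[
Z_n(x)=[K(m+xs)-K(m)]/\sqrt s
\]
converges in law, locally uniformly, to a two-sided Brownian motion $Z$ of variance $x_c^2$, whose drift $\lambda$ is uniform in $[\lambda_0,\Lambda]$. By (\ref{kol}), with slope $c\lambda_0/\sqrt s$, the supremum of $Z_n$ over $x\le-x_0$ tends to $-\infty$ in probability as $x_0\to\infty$, uniformly in $n$. So the running suprema converge too, to $\bar Z(x)=\sup_{x'\le x}Z(x')$.

The indices concerned have applied load $\sigma_c-o(1)$, by Lemma~\ref{L2}. Averaging over $m$ and using Lemma~\ref{L3}, we get for each fixed $x_0$
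\[
s^{-3/2}\sum_{|i-m|\le x_0s}q(i)=o_P\Big(\frac{n\,s}{\ell\,s^{3/2}}\Big)=o_P(1).
\]
Take a coupling in which these convergences are almost sure, and let $L_n(x)=[L(m+xs)-K(m)]/\sqrt s$. Every fixed interval of $x$ contains points where $q/\sqrt s\to0$. The first relation in (\ref{sk}) and monotonicity then give $\liminf L_n\ge\bar Z$, while (\ref{sand}) gives $\limsup L_n\le\bar Z$. Hence $L_n\to\bar Z$ locally uniformly.

Let $I$ be the maximal interval around $0$ on which $\bar Z$ is constant. Almost surely $Z<\bar Z$ in its interior. On compact subsets of the interior we thus have $Z_n<L_n$ for large $n$, and by (\ref{sk}) no run starts there. On the other hand $\bar Z$ is not constant on any neighbourhood of an endpoint of $I$, so runs do start in such neighbourhoods. The length $l(m)$ of the run containing $m$ therefore satisfies $l(m)/s\to|I|$.

The first passage times of $Z$ form a subordinator, of mean $1/\lambda$ per unit level and with L\'evy measure \cite{bertoin}
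\[
\nu_\lambda(dx)=(2\pi x_c^2x^3)^{-1/2}e^{-\lambda^2x/2x_c^2}\,dx .
\]
So $|I|$ has the size-biased law $\lambda x\,\nu_\lambda(dx)$. The number of long runs in the range is $\sum_m\mathbf 1\{l(m)\ge us\}/l(m)+O(1)$. The summand multiplied by $s$ is bounded, and its mean at given $\lambda$ tends to $\lambda\nu_\lambda[u,\infty)$. Two independently chosen indices are at a distance $\gg s$, and so produce independent limits. The variance of the average therefore vanishes, and the number of runs is
\[
(1+o_P(1))\frac\ell s\int_{\lambda_0}^\Lambda\lambda\,\nu_\lambda[u,\infty)\,d\lambda=\cN[\Psi(u,\lambda_0)-\Psi(u,\Lambda)+o_P(1)].
\]
Let $\Lambda\to\infty$, and use the second range to reach $\lambda_0=0$. Uniformity follows because the count is monotone in $\lambda_0$, while $\Psi$ is continuous and vanishes at infinity.
\end{proof}

A burst in one row disturbs the others, and could in principle trigger large bursts there. This turns out to be rare. Fix $\varepsilon\in(0,1)$, and call a burst \emph{double} if it contains at least $\varepsilon s$ fibres from each of two rows.

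\begin{lemma}\label{L5}
The number of double bursts is $o_P(\cN)$.
\end{lemma}

\begin{proof}
Fix the two rows $r,r'$, and ignore the final burst. At the cost of $O_P(\cN/\Lambda)$ bursts we may begin at the first record at which row $r$ has $\lambda(m)<\Lambda$. By Lemma~\ref{L2}, w.h.p.\ $N\sigma$ subsequently grows by at most $Cn/s$. Here $C$ may depend on $\Lambda$ and $\varepsilon$.

Fix a small $\eta>0$ and divide the remaining history into epochs. A new epoch begins at the first record at which either $N\sigma_j$ has grown by more than $\eta\sqrt s$, or row $r$ has lost $\varepsilon s$ fibres, since the beginning of the present one. An epoch consists of whole bursts, at most one of which is double in $r,r'$. By Lemma~\ref{L2}(ii), w.h.p.\ no record occurs once a row has passed $m_c+\eta\ell$. There are thus w.h.p.\ at most $C\cN/\eta$ epochs.

At the beginning of an epoch both capacities are at least $N\sigma_j$. Suppose that the epoch contains a double burst, and let $m$ be the initial index of either row. Its next $\varepsilon s$ ruptures fall within the epoch. By (\ref{sk}) and (\ref{walk}), for $k<\varepsilon s$,
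\[
q(m+k)\ge K(m+k)-K(m)-\eta\sqrt s\ge Y(m+k)-Y(m)-3\eta\sqrt s .
\]
A Brownian motion stays below $3\eta$ for a time $\varepsilon$ with probability $O(\eta)$. By Donsker's theorem there is therefore $\eta'>0$ such that, for large $n$ and uniformly in $m$, the event
\[
\sum_{k<\varepsilon s}\big(Y(m+k)-Y(m)-3\eta\sqrt s\big)_+\le\eta's^{3/2}
\]
has probability at most $C\eta$. Epochs begin at stopping times, so the unused parts of the two lists are independent of each other and of the past. Among the first $C\cN/\eta$ epochs, the expected number in which the event occurs for both rows is then at most $C\eta\cN$. Any other epoch with a double burst has slack at least $\eta's^{3/2}$, and by Lemma~\ref{L3} there are $o_P(\cN)$ of these. Let $\eta\to0$ and then $\Lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
The statement on $\sigma_f$ is in Lemma~\ref{L2}(iii). Put $\sigma=\sigma_f-\chi/s$ and $\Delta_r'=K_r(m_c)/N-\sigma_f$. The artificial indices have $L\ge N\sigma_f$: if $L(m_r-1)<N\sigma_f$, the maximum load was reached while the capacity was $K(m_r)$, and (\ref{cut}) applies. So all runs with $L<N\sigma$ are real.

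By Lemma~\ref{L2}(i),(ii) and Lemma~\ref{L4}, the number of such runs of length at least $us$ in row $r$ is
\[
\cN[\Psi(u,\lambda_r)+o_P(1)],\qquad\lambda_r^2=2b(s\Delta'_r+\chi)_+ .
\]
By Lemma~\ref{L2}(iii), $s\Delta_r'=o_P(1)$ for the weakest row and $\Delta_r'/\Delta_r\to1$ in probability for the others. We may therefore replace $\Delta_r'$ by $\Delta_r$.

Every run of length at least $s$ lies in a burst of size at least $s$, and two such runs share a burst only if it is double. Conversely, a burst of size at least $s$ contains a run of length at least $(1-M\varepsilon)s$, unless it is double or contains $\varepsilon s$ transverse fibres. By Lemmas~\ref{L5} and \ref{L1}, the exceptions number $o_P(\cN)+O_P(\sqrt n/s)=o_P(\cN)$. Letting $\varepsilon\to0$, the number of bursts is $\cN[\sum_r\Psi(1,\lambda_r)+o_P(1)]$. The weakest row keeps the sum bounded away from zero, and a change of variable gives (\ref{main}).
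\end{proof}

\section{BRANCHING RATIO AND TYPE OF DRIVING}

Both parts of Theorem~2 use the exact effect of a rupture on its own bond. If $v'$ is the new value of $v$, then $v_e'=(\mathbf 1-G_{ee}/n)^{-1}v_e$. Hence $|v_e'|\ge|v_e|$, and $a\cdot Ga$ increases by $v_e\cdot v_e'/n\ge|v_e|^2/n$.

\begin{proof}[Proof of Theorem 2]
(i) By (\ref{static}), (\ref{sand}) and Lemma~\ref{L1}, the number of fibres broken at loads in $(\sigma_1,\sigma_2]$ is $MN(d_{\sigma_2}-d_{\sigma_1})+o_P(n)$. It remains to show that the number of bursts is of order $n(\sigma_2-\sigma_1)$.

Reveal now only the thresholds of the broken fibres. The survivors in a bond are then independent, with law $F$ conditioned to exceed the largest value $\sigma_i|v_e|$ that the bond has borne. While the load $\sigma$ is being raised, bursts start at the rate
\[
\sum_eng_e|v_e|\,\frac{F'(\sigma|v_e|)}{1-F(\sigma|v_e|)},
\]
the sum being over the bonds whose strain is at its running maximum. Before $T$, and as long as $h\le n^{-1/4}$ and transverse damages are below $1/2$, we have $\sigma|v_e|\le x_c+o(1)$. The rate is then at most $Cn$. If the last rupture was longitudinal, its bond is at its running maximum because $|v_e'|\ge|v_e|$, and the rate is at least $cn$.

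The load increments that follow transverse ruptures are negligible. Indeed $J$ is at most the applied load at each longitudinal step, so $k$ consecutive transverse steps allow an increase of at most $C(k+\log n)/n$. In total this is $O_P(n^{-1/2}\log n)$. The compensator of the number of bursts is thus w.h.p.\ between $cn(\sigma_2-\sigma_1)$ and $Cn(\sigma_2-\sigma_1)$, and the number differs from it by $O_P(\sqrt n)$.

(ii) We may assume that $s$ is large. The plate displacement at step $j$ is $\sigma_j\,a\cdot Ga/W$. Before $T$, the factor $a\cdot Ga$ is bounded, never decreases, and grows by at least $c/n$ at each longitudinal step. Let a burst contain $p=s/2M$ fibres of a row, starting from the index $m$. At its beginning $N\sigma_j\le K(m)$, and afterwards the displacement does not exceed its initial value. So for $k<p$
\[
q(m+k)\ge K(m+k)-K(m)+ck\,K(m)/N .
\]
The function $\phi'+c\phi$ is bounded below by a positive constant on $[0,d_c+o(1)]$. By (\ref{static}) and (\ref{walk}), either $Y$ varies by more than $c'p$ on these indices, or the burst has slack at least $c'p^2$. Cutting into blocks of length $p$ as in Lemma~\ref{L4}, the two cases account for $O_P(n/p^2)$ and $C\Gamma/p^2$ bursts. Every other burst of size at least $s$ contains $s/2$ transverse fibres. The number of these is an integer that is $O_P(\sqrt n/s)$, and so it is also $O_P(n/s^2)$.
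\end{proof}

\section{OPEN POINTS}

The proof shows why the fibre bundle exponents carry over to these lattices. At the critical damage the only soft modes are the openings of whole rows. The other modes keep a finite stiffness, by (\ref{gap}), and the sign-changing part of the redistribution costs only a bounded slack per rupture on average. The rows are however independent soft modes, and the sample fails when the weakest of them does. The others stop short of their critical point, which explains the two amplitudes in (\ref{two}).

Between the two regimes the distribution falls faster than $s^{-5/2}$. Whether this contributes to the larger exponents measured for $n=1$ \cite{hh94,zns} is a question that the present method cannot answer. The lattice has been kept fixed, and for fixed $n$ and very large lattices crack nucleation is expected to take over \cite{szs}. The square lattice tilted by $45^\circ$ violates (c), and all its modes soften together. Threshold densities that vanish at the lower end of their support, corrosion, and strain driving beyond the peak load are also not covered.

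In conclusion, the scaling that effective medium theory predicts for fuse and Born lattices is exact in the limit of many fibres per bond, for bursts much smaller than $\sqrt n$. For larger bursts, up to sizes $o(n^{2/3})$, it is replaced by the sample-dependent law (\ref{main}).

\end{document}
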